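\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\pp{{\mathfrak p}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of subquotients of Hecke $C^*$-algebras]{Rigidity of subquotients of Hecke $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Hecke $C^*$-algebra $\mathcal C_\Q$ of Bost and Connes \cite{BC} is a crossed product of $C^*(\Q/\Z)$ by the multiplicative semigroup of positive integers \cite{LR}. Retaining only the primes in a finite set $F$ gives a subalgebra, for which Brownlowe, Larsen, Putnam and Raeburn \cite{BLPR} found a composition series, extending the two-prime case of \cite{LPR}. Its intermediate layers are built from simple AT-algebras $A_{S,T}$, one for each partition of $F$ into nonempty sets $S$ and $T$. These come from the action of the primes in $S$ on the units of $\prod_{p\in T}\Z_p$. When $S$ consists of all the primes outside $T$, the same construction gives subquotients of $\mathcal C_\Q$ itself. In \cite{BLPR}, $A_{S,T}$ is identified as a Bunce--Deddens algebra when $|S|=1$, and its $K$-groups are placed in exact sequences when $|S|=2$ and $|T|=1$. The algebras with $|S|>2$ were expected to be harder still to recognise.

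Here we compute the Elliott invariant of every $A_{S,T}$, and show that the algebras with $|S|>2$ can be recognised completely. If $S$ has at least three elements, finitely many or not, then
\[
A_{S,T}\otimes\K\cong A_{S',T'}\otimes\K\iff S=S'\text{ and }T=T'.
\]
In fact either one of the groups $K_0(A_{S,T})$ and $K_1(A_{S,T})$, with no order or other structure, determines both sets of primes. The reason is that these groups record the $p$-adic logarithms of the primes in $S$ up to a common factor, and transcendence theory forces that factor to be rational. For $|S|=2$ we give a necessary and sufficient condition for isomorphism, and prove that, for fixed $T$, at most three sets $S$ give the same stable isomorphism class. We do not prove that only one does. That statement follows from the $p$-adic four exponentials conjecture, and it would in turn imply cases of that conjecture.

The algebras $A_{S,T}$ are generalised Bunce--Deddens algebras in the sense of \cite{Or}. The first step of our $K$-theory computation is standard, and related calculations appear in \cite{KPS}, \cite{GPS} and \cite[\S3]{KT}. The case of a single $p$-adic multiplier is studied further in \cite{HKMP}. The closest rigidity results are those of Takeishi \cite{Ta}, who recovers the zeta function of a number field from the ordered $K_0$-groups of subquotients of its Bost--Connes algebra, and of Kubota and Takeishi \cite{KT}, who recover the field from the $K$-groups of a whole family of subquotients together with the boundary maps between them (see also \cite{BT}). Our results use one $K$-group of one simple subquotient. The idea that $p$-adic slopes can make a torsion-free group rigid is classical \cite[\S\S88, 93]{Fu}; the new point is that the particular slopes occurring here can be controlled.

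We fix notation in \S\ref{prelim} and compute the Elliott invariant in \S\ref{Ktheory}. The main theorem is proved in \S\ref{rigid}, and \S\ref{small} deals with sets $S$ of one or two primes. In \S\ref{BCsec} we determine how automorphisms of the subquotients of $\mathcal C_\Q$ act on the graded pieces of their $K$-theory, and show that a single $K_1$-group determines an imaginary quadratic field. The facts we need about $p$-adic logarithms are derived in an Appendix from a theorem of Waldschmidt and Masser.

\section{Preliminaries}\label{prelim}

We call a pair $(S,T)$ of disjoint nonempty sets of primes \emph{admissible} if $T$ is finite. We write $N=\prod_{p\in T}p$ and $\Z_T=\prod_{p\in T}\Z_p$. The subgroup $\Gamma_S\cong\Z^S$ of $\Q_+^*$ generated by $S$ embeds diagonally in the group of units $\U(\Z_T)$. We denote its closure by $H_{S,T}$, and set
\[
A_{S,T}:=C(H_{S,T})\rtimes\Gamma_S,
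\]
with canonical unitaries $u_\gamma$. Let $d_{S,T}$ be the largest integer coprime to $N$ which divides the order of the subgroup of $\U(\Z/N\Z)$ generated by $S$.

The kernel of $\log_p:\U(\Z_p)\to\Q_p$ consists of roots of unity. Hence the numbers $\log_pq$, for primes $q\neq p$, are linearly independent over $\Q$. We write $\LL_p$ for the $\Q$-span of the logarithms of the algebraic elements of $\U(\Z_p)$.

Choose $q\in S$ and $t\geq1$ with $q^t\equiv1\pmod{N^2}$, and let $M$ be the largest divisor of $q^t-1$ whose prime factors lie in $T$. The map $(M^{-1}\log_p)_{p\in T}$ is an isomorphism of $1+M\Z_T$ onto $\Z_T$. It takes $q^t$ to a unit, whose integer multiples are dense, so $H_{S,T}\supset1+M\Z_T$. Thus $C(\U(\Z_T))\rtimes\Gamma_S$ is a direct sum of copies of $A_{S,T}$, one for each coset in $\U(\Z/M\Z)$ of the subgroup generated by $S$.

For finite $S$, Theorem~2.1 of \cite{BLPR} and its proof show that $A_{S,T}$ is a simple AT-algebra of real rank zero with a unique tracial state. The same is true for infinite $S$. Indeed, all large finite subsets $S_1$ of $S$ have $H_{S_1,T}=H_{S,T}$, so $A_{S,T}$ is the unital direct limit of the $A_{S_1,T}$, and these properties pass to the limit. We shall use Elliott's theorem that isomorphisms of $(K_0,K_0^+,[1],K_1)$ between simple unital AT-algebras of real rank zero lift to isomorphisms of the algebras (\cite{El}, \cite[Theorem~3.2.6]{Ro}).

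It is convenient to isolate the properties of these actions that we need. A \emph{logarithmic system} over $T$ consists of a compact abelian group $H$, a dense countable free abelian subgroup $\Gamma$, an open subgroup $H_0$, an integer $M\geq1$ and continuous homomorphisms $\ell_p:H\to\Q_p$ for $p\in T$, such that
\begin{enumerate}
\item[(i)] with $\lambda_p:=M^{-1}\ell_p$, the map $\lambda=(\lambda_p)_{p\in T}$ restricts to an isomorphism of $H_0$ onto $\Z_T$;
\item[(ii)] each $\ell_p$ maps $\Gamma$ injectively into $\LL_p$.
\end{enumerate}
An admissible pair gives such a system, with $H_0=1+M\Z_T$ and $\ell_p=\log_p$. In general we write $\Gamma$ additively, put
\[
V=\Gamma\otimes\Q,\qquad \Delta=\Gamma\cap H_0,\qquad m=[\Gamma:\Delta],
\]
and extend $\ell_p$ and $\lambda_p$ linearly from $\Gamma$ to $V$. Primes on symbols refer to a second system.

We write $\Lambda V=\bigoplus_k\Lambda^kV$ for the exterior algebra over $\Q$. It contains the integral exterior algebra of each subgroup of $\Gamma$. For a linear map $\eta$ from $\Lambda^iV$ to $\Q$ or $\Q_p$, the \emph{contraction} $\iota_\eta$ is given by
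\[
\iota_\eta(x_1\wedge\dots\wedge x_k)=\sum_{|I|=i}\epsilon_I\,\eta(x_I)\,x_{I^c},
\]
where $x_I$ is the ordered product of the $x_j$ with $j\in I$, and $\epsilon_I$ is the sign of the shuffle $(I,I^c)$. For $i=0$ this is multiplication by a scalar, and for $i=1$ we have $\iota_\eta^2=0$. If $U$ is a subspace of $V$, then $\Lambda U$ is the common kernel of the $\iota_\eta$ for the functionals $\eta:V\to\Q$ which vanish on $U$. For every $\Q$-linear $\rho:\Q_p\to\Q$ we have
\begin{equation}\label{rho}
(\id\otimes\rho)(\iota_{\ell_p}x)=\iota_{\rho\circ\ell_p}x\quad\text{for }x\in\Lambda V.
\end{equation}
By (ii), every functional on $V$ has the form $\rho\circ\ell_p$. So an element $x$ of $\Lambda V$ satisfies $\iota_{\ell_p}x=0$ only if $x\in\Lambda^0V=\Q$.

\section{The $K$-theory of the simple summands}\label{Ktheory}

For a logarithmic system over $T$ we define
\begin{equation}\label{defE}
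D=\big\{x\in\Lambda\Delta\otimes\Z[N^{-1}]\ \big|\ \iota_{\lambda_p}x\in\Lambda\Delta\otimes\Z_p\text{ for all }p\in T\big\}
\end{equation}
and $E=m^{-1}D$. These are graded subgroups of $\Lambda V$ which span it, and we write $D^k$ and $E^k$ for their homogeneous parts.

\begin{theorem}\label{Kthm}
For every logarithmic system there are isomorphisms
\[
K_0(C(H)\rtimes\Gamma)\cong\bigoplus_{k\text{ even}}E^k,\qquad K_1(C(H)\rtimes\Gamma)\cong\bigoplus_{k\text{ odd}}E^k,
\]
such that
\begin{enumerate}
\item[(a)] the inclusion of $C^*(\Gamma)$ induces the inclusion of $\Lambda\Gamma$ in $E$, so that $[1]$ corresponds to $1$ and $[u_\gamma]$ to $\gamma$;
\item[(b)] the trace given by Haar measure induces the projection onto $E^0=m^{-1}\Z[N^{-1}]$.
\end{enumerate}
For $A_{S,T}$ we have $E^0=d_{S,T}^{-1}\Z[N^{-1}]$, and a nonzero element of $K_0$ is positive if and only if its component in $E^0$ is strictly positive.
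\end{theorem}

We approximate $H$ by its finite quotients. For a countable free abelian group $G$, the K\"unneth formula identifies the ring $K_*(C^*(G))=K^*(\widehat G)$ with $\Lambda G$, naturally in $G$. The canonical trace computes ranks of vector bundles, and so induces the projection onto $\Lambda^0G$.

\begin{lemma}\label{finite}
For subgroups $G$ of finite index in $\Gamma$, let $B_G=C(\Gamma/G)\rtimes\Gamma$. There are isomorphisms $\theta_G:K_*(B_G)\to[\Gamma:G]^{-1}\Lambda G$ which carry the maps induced by the inclusions $B_G\subset B_{G'}$, for $G'\subset G$, into inclusions of subgroups of $\Lambda V$. They carry the canonical tracial state into the projection onto degree zero.
\end{lemma}

\begin{proof}
The map $j_G:u_\gamma\mapsto\chi_Gu_\gamma$ is an isomorphism of $C^*(G)$ onto the full corner $\chi_GB_G\chi_G$. We can therefore define $\theta_G(j_{G*}x)=[\Gamma:G]^{-1}x$. Since $\chi_G$ has trace $[\Gamma:G]^{-1}$, the last assertion follows. For $\gamma\in G'$ we have
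\[
\chi_Gu_\gamma=\sum_{g\in G/G'}u_g(\chi_{G'}u_\gamma)u_g^*\quad\text{in }B_{G'}.
\]
Thus the restriction of $j_G$ to $C^*(G')$ is an orthogonal sum of $[G:G']$ unitary conjugates of $j_{G'}$. So for $x\in\Lambda G'$ the image of $j_{G*}x$ in $K_*(B_{G'})$ is $[G:G']j_{G'*}x$, and $\theta_{G'}$ takes this to $[\Gamma:G]^{-1}x$. This suffices, because every element of $\Lambda G$ has a nonzero multiple in $\Lambda G'$ and $\Lambda V$ is torsion-free.
\end{proof}

\begin{lemma}\label{levels}
For $n\geq1$, the group $\Delta_n=\{\gamma\in\Delta\mid\lambda(\gamma)\in N^n\Z_T\}$ has index $N^n$ in $\Delta$, and $N^{-n}\Lambda\Delta_n=D\cap N^{-n}\Lambda\Delta$.
\end{lemma}

\begin{proof}
Since $\Delta$ is dense in $H_0$, reducing $\lambda$ gives a surjection of $\Delta$ onto $\Z/N^n\Z$ with kernel $\Delta_n$. Since $\Delta$ is free, this lifts to a homomorphism $g:\Delta\to\Z$, whose range is $a\Z$ for some $a$ coprime to $N$. Write $\Delta=\Z\delta\oplus\Theta$ with $g(\delta)=a$ and $\Theta=\ker g$, so that $\Delta_n=\Z N^n\delta\oplus\Theta$.

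Each $y\in\Lambda\Delta$ is uniquely $y_0+\delta\wedge y_1$ with $y_i\in\Lambda\Theta$, and $\iota_gy=ay_1$. Hence $y\in\Lambda\Delta_n$ if and only if $\iota_gy\in N^n\Lambda\Delta$. Because $g\equiv\lambda_p\pmod{p^n}$ on $\Delta$, this holds if and only if $\iota_{\lambda_p}y\in p^n\Lambda\Delta\otimes\Z_p$ for all $p\in T$, that is, if and only if $N^{-n}y\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kthm}]
We have $H=\varprojlim\Gamma/\Delta_n$, so $C(H)\rtimes\Gamma$ is the closure of the union of the algebras $C^*(\Gamma)=B_\Gamma\subset B_{\Delta_1}\subset B_{\Delta_2}\subset\cdots$. By the two lemmas, its $K$-theory is $\bigcup_n(mN^n)^{-1}\Lambda\Delta_n=E$, and (a) and (b) hold.

For $A_{S,T}$, the integer $m$ is the order of the subgroup of $\U(\Z/M\Z)$ generated by $S$. The kernel of $\U(\Z/M\Z)\to\U(\Z/N\Z)$ has order $M/N$, so the part of $m$ coprime to $N$ is $d_{S,T}$. Finally, the order on $K_0$ of a simple unital AT-algebra is the strict order given by its traces (see \cite[\S3.2]{Ro}).
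\end{proof}

From now on we identify the $K$-theory with $E$. By a \emph{coordinate} on $\Lambda V$ we mean a coordinate functional for the basis of $\Lambda V$ determined by a basis of $\Gamma$.

\begin{cor}\label{bounded}
Let $\xi$ be a coordinate and let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $p\notin T$, then $\xi(E)$ is bounded in $\Q_p$, and no nonzero element of $E$ is divisible by every power of $p$.
\item[(b)] If $p\in T$, then $\xi(\iota_{\ell_p}E)$ is bounded in $\Q_p$, and the elements of $E$ divisible by every power of $p$ are those of $E^0$.
\end{enumerate}
\end{cor}

\begin{proof}
Boundedness is immediate from \eqref{defE}. A bounded homomorphism into $\Q_p$ vanishes on the elements divisible by every power of $p$. This gives (a), and (b) follows by the observation after \eqref{rho}.
\end{proof}

Next we obtain exact sequences like those in \cite[Theorem~3.3]{BLPR} for all finite $S$. Their end terms depend only on $|S|$ and $T$, so everything else that we recover in \S\ref{rigid} is carried by the extension classes.

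\begin{cor}\label{exact}
If $|S|=s$ is finite and $1\leq k\leq s$, there is an exact sequence
\[
0\longrightarrow\Z^{\binom{s-1}{k-1}}\longrightarrow E^k\longrightarrow\Z[N^{-1}]^{\binom{s-1}{k}}\longrightarrow0.
\]
In particular, $E^s\cong\Z$.
\end{cor}

\begin{proof}
The element $q^t$ of \S\ref{prelim} is a multiple of a primitive element $\delta$ of $\Delta$, and $\lambda(\delta)$ is then a unit. Write $\Delta=\Z\delta\oplus\Theta$, and let $x=y_0+\delta\wedge y_1$ with $y_i\in\Lambda\Theta\otimes\Z[N^{-1}]$. Then
\[
\iota_{\lambda_p}x=\big(\iota_{\lambda_p}y_0+\lambda_p(\delta)y_1\big)-\delta\wedge\iota_{\lambda_p}y_1.
\]
If the bracket is $p$-integral, then applying $\iota_{\lambda_p}$ to it shows that the last term is too. Since $\Z[N^{-1}]/\Z\cong\bigoplus_{p\in T}\Q_p/\Z_p$, for each $y_0$ there is a $y_1$, unique modulo $\Lambda\Theta$, such that $x\in D$. So $x\mapsto y_0$ maps $D^k$ onto $\Lambda^k\Theta\otimes\Z[N^{-1}]$ with kernel $\delta\wedge\Lambda^{k-1}\Theta$.
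\end{proof}

\section{Three or more primes}\label{rigid}

This section is devoted to our main result.

\begin{theorem}\label{main}
Let $(S,T)$ and $(S',T')$ be admissible pairs with $3\leq|S|\leq\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $S=S'$ and $T=T'$;
\item[(b)] $A_{S,T}$ and $A_{S',T'}$ are isomorphic;
\item[(c)] $A_{S,T}$ and $A_{S',T'}$ are stably isomorphic;
\item[(d)] $K_0(A_{S,T})$ and $K_0(A_{S',T'})$ are isomorphic as groups;
\item[(e)] $K_1(A_{S,T})$ and $K_1(A_{S',T'})$ are isomorphic as groups.
\end{enumerate}
Moreover, there is a homomorphism $A_{S,T}\to A_{S',T'}$ which is injective on $K_1$ if and only if $S\subset S'$ and $T\subset T'$.
\end{theorem}

An isomorphism of $K$-groups has no obvious reason to respect the exterior degree, so we study arbitrary homomorphisms from $E^k$ to $E'$. We extend them without comment to linear maps from $\Lambda^kV$ to $\Lambda V'$. The first lemma turns the boundedness in Corollary~\ref{bounded} into an identity.

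\begin{lemma}\label{closed}
Suppose that $p\in T$, that $k\geq1$, and that $f:\Lambda^kV\to\Q_p$ is $\Q$-linear and bounded on $E^k$. Then for all $x_0,\dots,x_k\in V$,
\begin{equation}\label{cocycle}
\sum_{i=0}^k(-1)^i\,\ell_p(x_i)\,f(x_0\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_k)=0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the $x_i$ lie in $\Delta$. Choose homomorphisms $g_n:\Delta\to\Z$ with $g_n\equiv\lambda_p\pmod{p^n}$, and let $z_n=\iota_{g_n}(x_0\wedge\dots\wedge x_k)\in\Lambda^k\Delta$. Since $\iota_{g_n}z_n=0$,
\[
\iota_{\lambda_p}z_n=\iota_{\lambda_p-g_n}z_n\in p^n\Lambda\Delta\otimes\Z_p.
\]
Hence $p^{-n}z_n\in D^k\subset E^k$, the conditions at the other primes of $T$ being automatic. As $f$ is bounded, $f(z_n)\to0$. On the other hand, $Mf(z_n)$ converges to the left-hand side of \eqref{cocycle}.
\end{proof}

The second lemma is linear algebra.

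\begin{lemma}\label{contraction}
Suppose that $\dim V\geq k$ and that $\phi:\Lambda^kV\to\Lambda V$ is a linear map with $\phi(\Lambda^kU)\subset\Lambda U$ for every $k$-dimensional subspace $U$. Then $\phi=\sum_{i=0}^k\iota_{\eta_i}$ for some linear maps $\eta_i:\Lambda^iV\to\Q$.
\end{lemma}

\begin{proof}
The homogeneous components of $\phi$ satisfy the same hypothesis, so we may assume that $\phi$ takes values in $\Lambda^{k-i}V$. Fix an ordered basis of $V$, and write $e_I$ for the product of the basis vectors indexed by $I$. For $|I|=i$, let $V_I$ be the span of the other basis vectors, and let $\pi_I:\Lambda V\to\Lambda V_I$ be induced by the coordinate projection.

By hypothesis, every nonzero decomposable vector is an eigenvector of the endomorphism $y\mapsto\pi_I\phi(e_I\wedge y)$ of $\Lambda^{k-i}V_I$. If $J'$ is obtained from $J$ by exchanging one element, then $e_J+e_{J'}$ is decomposable, so $e_J$ and $e_{J'}$ have the same eigenvalue. Any two index sets are joined by a chain of such exchanges. Thus the endomorphism is a scalar, which we call $\eta(e_I)$.

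Now let $|R|=k$. Then $\phi(e_R)$ is a combination of the $e_J$ with $J\subset R$ and $|J|=k-i$. If $I=R\setminus J$ and $e_R=\epsilon\,e_I\wedge e_J$, then applying $\pi_I$ shows that the coefficient of $e_J$ is $\epsilon\,\eta(e_I)$. So $\phi(e_R)=\iota_\eta e_R$.
\end{proof}

We put $\nu(2)=4$, and $\nu(k)=k^2+k+1$ for all other $k\geq1$. In particular, $\nu(1)=3$.

\begin{prop}\label{homs}
Consider logarithmic systems over $T$ and $T'$. Suppose that $k\geq1$, that $\dim V\geq\nu(k)$, and that $\phi:E^k\to E'$ is a nonzero homomorphism. Then $T\subset T'$. Moreover, if we fix $p\in T$ and use $\ell_p$ and $\ell_p'$ to view $V$ and $V'$ as subspaces of $\LL_p$, then
\[
\phi=\sum_{i=0}^k\iota_{\eta_i}
\]
for some linear maps $\eta_i:\Lambda^iV\to\Q$.
\end{prop}

\begin{proof}
Suppose that $p\in T\setminus T'$, and let $\xi$ be a coordinate on $\Lambda V'$. Then $f=\xi\circ\phi$ is rational-valued, and it satisfies \eqref{cocycle} by Corollary~\ref{bounded}(a) and Lemma~\ref{closed}. When $x_0,\dots,x_k$ are independent, the $\ell_p(x_i)$ are independent over $\Q$, so $f(x_1\wedge\dots\wedge x_k)=0$. Since $\dim V>k$, it follows that $f=0$. As $\xi$ was arbitrary, $\phi=0$, which is a contradiction. Thus $T\subset T'$.

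Now fix $p\in T$. For each coordinate $\xi$, the map $f_\xi=\xi\circ\iota_{\ell'_p}\circ\phi$ takes values in $\LL_p$, and it satisfies \eqref{cocycle} by Corollary~\ref{bounded}(b) and Lemma~\ref{closed}. Let $U\subset V$ have dimension $k$, and let $x\in\Lambda^kU$. Proposition~\ref{forms} says that $f_\xi(x)\in U$ for every $\xi$. By \eqref{rho}, $\iota_\rho\phi(x)=0$ for every functional $\rho:\LL_p\to\Q$ vanishing on $U$. Hence $\phi(x)$, viewed in $\Lambda\LL_p$, belongs to $\Lambda U$. The result now follows from Lemma~\ref{contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b), (b) implies (c), and (c) implies (d) and (e). Under the identifications in Proposition~\ref{homs}, $V$ is the span of $\{\log_pq\mid q\in S\}$. Since the logarithms of distinct primes are independent, $V\subset V'$ if and only if $S\subset S'$.

Let $\phi:K_1(A_{S,T})\to K_1(A_{S',T'})$ be an injective homomorphism. We apply Proposition~\ref{homs} to its restriction to $E^1$, and find that $T\subset T'$. The range lies in odd degrees, so the restriction is multiplication by a nonzero rational number. Therefore $V\subset V'$ and $S\subset S'$. This proves the necessity in the last assertion. If $\phi$ is bijective, then $|S'|\geq3$ and we can argue in the same way with $\phi^{-1}$. Thus (e) implies (a).

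Next let $\phi$ be an isomorphism of the $K_0$-groups. Comparing ranks gives $|S|=|S'|$, and Corollary~\ref{bounded} gives $T=T'$ and $\phi(E^0)=E'^0$. So the component $g:\Lambda^2V\to\Lambda^2V'$ of $\phi$ is invertible when $|S|=3$. If $|S|\geq4$, Proposition~\ref{homs} shows that $\phi|_{E^2}=\eta_0\id+\iota_{\eta_2}$, and $\eta_0\neq0$ because $\phi$ is injective. Hence $\Lambda^2V\subset\Lambda^2V'$, so $S\subset S'$, and $S=S'$ by symmetry.

If $|S|=3$, fix $p\in T$, and let $\omega$ and $\omega'$ generate $\Lambda^3\Gamma_S$ and $\Lambda^3\Gamma_{S'}$. Extend $g$ linearly over $\Q_p$. Applying Lemma~\ref{closed} to the coordinates of $\iota_{\ell_p'}\circ g$ gives $\iota_{\ell'_p}\,g(\iota_{\ell_p}\omega)=0$. The kernel of $\iota_{\ell'_p}$ on $\Lambda^2V'\otimes\Q_p$ is the line through $\iota_{\ell'_p}\omega'$, so
\[
g(\iota_{\ell_p}\omega)=c\,\iota_{\ell'_p}\omega'\quad\text{for some }c\in\Q_p.
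\]
Since $g$ is rational and invertible, the coordinates of the left-hand side span $\ell_p(V)$ over $\Q$. Those of the right-hand side span $c\,\ell'_p(V')$. By Corollary~\ref{six}, $c$ is rational, and hence $S=S'$. Thus (d) implies (a).

Finally, suppose that $S\subset S'$ and $T\subset T'$. Then $H_{S',T'}$ is a finite union of cosets $h_iH_{S,T'}$, and the projection $\pi:\U(\Z_{T'})\to\U(\Z_T)$ maps $H_{S,T'}$ onto $H_{S,T}$. The map $h_ix\mapsto\pi(x)$ from $H_{S',T'}$ to $H_{S,T}$ is continuous and $\Gamma_S$-equivariant. It therefore induces a unital homomorphism $A_{S,T}\to A_{S',T'}$ with $u_\gamma\mapsto u_\gamma$. By Theorem~\ref{Kthm}(a), the induced map on $K$-theory is injective on $\Lambda\Gamma_S$. Since $E$ is torsion-free and $E/\Lambda\Gamma_S$ is torsion, it is injective on $E$.
\end{proof}

\begin{remark}
Orbit equivalence sees much less. For finite $S$ and $S'$, it follows from \cite[Theorem~1.5]{GPS} that the actions on $H_{S,T}$ and $H_{S',T'}$ are orbit equivalent exactly when $T=T'$ and $d_{S,T}=d_{S',T'}$. For example, the actions with $T=\{2\}$ and $3\leq|S|<\infty$ are all orbit equivalent, but no two of their crossed products are stably isomorphic.
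\end{remark}

\section{One or two primes}\label{small}

If $A_{S,T}$ and $A_{S',T'}$ are stably isomorphic, then Corollary~\ref{bounded} and the rank of $K_0$ show that $T=T'$ and $|S|=|S'|$. If they are isomorphic, then the range of the trace shows that $d_{S,T}=d_{S',T'}$ as well. So in this section we fix $T$, and write $A$, $A'$, $d$ and $d'$ for the algebras and integers attached to $S$ and $S'$.

\subsection{When $S$ is a singleton}
Here $A$ is the Bunce--Deddens algebra of type $dN^\infty$ \cite[Theorem~3.1]{BLPR}. These algebras are all stably isomorphic, and $A\cong A'$ if and only if $d=d'$.

\subsection{When $S$ is a pair}
Theorem~\ref{Kthm} and Corollary~\ref{exact} give
\begin{equation}\label{K0two}
K_0(A)\cong d^{-1}\Z[N^{-1}]\oplus\Z,\qquad[1]=(1,0),
\end{equation}
with the strict order from the first summand. As a group this does not depend on $S$, so the hypothesis $|S|\geq3$ is the best possible for the equivalence of (a) and (d) in Theorem~\ref{main}.

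Let $\Gamma_S^1=\{\gamma\in\Gamma_S\mid\gamma\equiv1\pmod N\}$. We call $a,b\in\Gamma_S^1$ a \emph{$T$-basis} for $S$ if they generate a subgroup whose index in $\Gamma^1_S$ divides a power of $N$.

\begin{theorem}\label{two}
Suppose that $|S|=|S'|=2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ and $A'$ are stably isomorphic;
\item[(b)] $K_1(A)\cong K_1(A')$;
\item[(c)] there are $T$-bases $a,b$ for $S$ and $a',b'$ for $S'$ such that
\begin{equation}\label{det}
\log_pa\,\log_pb'=\log_pb\,\log_pa'\quad\text{for all }p\in T.
\end{equation}
\end{enumerate}
The algebras are isomorphic if and only if these conditions hold and $d=d'$. For a given $S$, the conditions hold for at most three sets $S'$, including $S$ itself. If there are three, they are the two-element subsets of a set of three primes.
\end{theorem}

\begin{proof}
That (a) implies (b) is clear. If (b) holds, then \eqref{K0two} shows that $M_{d'}(A)$ and $M_d(A')$ have isomorphic Elliott invariants, and that $A$ and $A'$ do if $d=d'$. Elliott's theorem gives (a) and the assertion about isomorphism.

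We have
\[
K_1(A)\cong D^1=\{v\in\Delta\otimes\Z[N^{-1}]\mid\lambda_p(v)\in\Z_p\text{ for all }p\in T\}.
\]
The index of $\Delta$ in $\Gamma_S^1$ divides $M/N$. So the module $W:=D^1\otimes\Z[N^{-1}]$ equals $\Gamma_S^1\otimes\Z[N^{-1}]$, and the $T$-bases are its bases which lie in $\Gamma_S^1$.

An isomorphism $g:D^1\to D'^1$ extends to an isomorphism of $W$ onto $W'$. Each $\ell'_p\circ g$ is bounded on $E^1$, so Lemma~\ref{closed} gives $\ell_p(a)\ell'_p(gb)=\ell_p(b)\ell'_p(ga)$ for all $a,b\in W$. Taking a $T$-basis $a,b$, and $a'=N^jga$, $b'=N^jgb$ for large $j$, we obtain (c).

Conversely, given (c), the isomorphism $g:W\to W'$ with $ga=a'$ and $gb=b'$ satisfies $\lambda'_p\circ g=c_p\lambda_p$ for some nonzero $c_p\in\Q_p$. After multiplying $g$ by $\prod_{p\in T}p^{-v_p(c_p)}$, we may assume that every $c_p$ is a $p$-adic unit. Then $g(D^1)=D'^1$, which gives (b).

For the last part, fix $p\in T$. Write $L_S$ for the $\Q$-span of $\{\log_pq\mid q\in S\}$, and let $C=\{c\in\Q_p\mid cL_S\subset\LL_p\}$. If $S=\{q,r\}$, then the irrational number $\log_pq/\log_pr$ multiplies the subspace $C\log_pr$ of $\LL_p$ into $\LL_p$. So $\dim_\Q C\leq2$ by Corollary~\ref{six}.

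Suppose that (c) holds for some $S'\neq S$. Then $L_{S'}=cL_S$ for an irrational $c$, and $C=\Q+\Q c$. Any third set $S''$ satisfying (c) has $L_{S''}=(\alpha+\beta c)L_S$ with nonzero rationals $\alpha$ and $\beta$. Thus $L_{S''}\subset L_S+L_{S'}$, and $S''\subset S\cup S'$. If $S$ and $S'$ were disjoint, $L_{S''}$ would project onto both summands of $L_S\oplus L_{S'}$, and $S''$ would have four elements. So a third set can exist only when $|S\cup S'|=3$, and it is then the remaining pair in $S\cup S'$.
\end{proof}

\begin{remark}
The $p$-adic four exponentials conjecture, which is open \cite{W2}, implies that Corollary~\ref{six} holds with two in place of three. If it is true for a single $p\in T$, then \eqref{det} forces $L_S=L_{S'}$, and (a), (b), (c) and (e) of Theorem~\ref{main} are equivalent for $|S|=2$ too.

Some input of this kind is unavoidable. Let $T=\{p\}$, and let $q,r,q',r'$ be primes congruent to $1$ modulo $p$, with $q\neq r$ and $q'\neq r'$. Then $d=d'=1$, and by Theorem~\ref{two} the relation $\log_pq\,\log_pr'=\log_pr\,\log_pq'$ would imply $A_{\{q,r\},T}\cong A_{\{q',r'\},T}$. A proof of rigidity for $|S|=2$ would therefore rule out every such relation with $\{q,r\}\neq\{q',r'\}$.
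\end{remark}

\section{The Bost--Connes algebra}\label{BCsec}

Let $T$ be a nonempty finite set of primes and let $S$ be its complement. Then $H_{S,T}=\U(\Z_T)$, and $A_{S,T}\otimes\K$ is a simple subquotient of $\mathcal C_\Q$ \cite[Theorem~4.1]{BLPR}. By Theorem~\ref{main}, its subalgebras $A_{S_1,T}$, for the infinite $S_1\subset S$ with $\Gamma_{S_1}$ dense in $\U(\Z_T)$, form a continuum of simple AT-algebras, no two of which are stably isomorphic.

Since $S$ is infinite, Proposition~\ref{homs} applies in every degree. It shows that the filtration of $K$-theory by exterior degree does not depend on the presentation as a crossed product.

\begin{theorem}\label{aut}
Let $(S,T)$ be admissible with $S$ infinite. For each automorphism $\alpha$ of $A_{S,T}$ there are signs $\epsilon_k=\pm1$, with $\epsilon_0=1$, such that
\[
\alpha_*x-\epsilon_kx\in\bigoplus_{j<k}E^j\quad\text{for all }x\in E^k.
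\]
In particular, $\alpha_*[u_q]=\epsilon_1[u_q]$ for all $q\in S$. Every sequence of signs $(\epsilon_k)_{k\geq1}$ arises from some automorphism.
\end{theorem}

\begin{proof}
Since $\alpha_*[1]=[1]$, the map $\alpha_*$ is the identity on $E^0$. By Proposition~\ref{homs}, $\alpha_*$ and its inverse preserve each $\bigoplus_{j\leq k}E^j$, and they act on the quotient $E^k$ by rational scalars $c_k$ and $c_k^{-1}$. Thus $E^k$ is a module over $\Z[c_k,c_k^{-1}]$. For $k\geq1$, Corollary~\ref{bounded} shows that no prime acts invertibly on $E^k$, so $c_k=\pm1$. The assertion about $[u_q]$ follows because $\alpha_*$ preserves parity.

Conversely, multiplying each $E^k$ with $k\geq1$ by a sign gives an automorphism of the Elliott invariant, by Theorem~\ref{Kthm}. It lifts to $A_{S,T}$ by Elliott's theorem.
\end{proof}

Logarithmic systems also occur in other Bost--Connes algebras. Let $\Bbbk$ be an imaginary quadratic field, and let $\pp$ be a prime of $\Bbbk$ above a rational prime $p$ which splits. Let $J$ be the group of fractional ideals coprime to $\pp$, and let $G$ be the inverse limit of the ray class groups modulo the powers of $\pp$. The subquotient of the Bost--Connes algebra of $\Bbbk$ attached to $\pp$ is the stabilisation of $B_{\Bbbk,\pp}:=C(G)\rtimes J$ \cite[\S2]{KT}. For these fields, a single one of the groups used in \cite{KT} is already a complete invariant.

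\begin{theorem}\label{quadratic}
For two such pairs, $K_1(B_{\Bbbk,\pp})\cong K_1(B_{\Bbbk',\pp'})$ if and only if there is an isomorphism of $\Bbbk$ onto $\Bbbk'$ carrying $\pp$ to $\pp'$.
\end{theorem}

\begin{proof}
Only the necessity needs proof. Use $\pp$ to embed $\Bbbk$ in $\Q_p$. The group $G$ contains $\U(\Z_p)/\mathcal O_\Bbbk^*$ as an open subgroup whose index is the class number $h$, and a principal ideal $(a)\in J$ maps to the class of $a$. Since $\mathcal O_\Bbbk^*$ is finite, we can define $\ell_p:G\to\Q_p$ by $\ell_p(x)=h^{-1}\log_p(x^h)$. This is injective on $J$, because $\log_pa=0$ only when $a$ is a root of unity. Taking $M=p^2$, and the image of $1+p^2\Z_p$ as $H_0$, we obtain a logarithmic system over $\{p\}$. For this system $\ell_p(V)$ is the $\Q$-span of $\log_p(\Bbbk\cap\U(\Z_p))$.

If the $K_1$-groups are isomorphic, then Proposition~\ref{homs} with $k=1$ gives $p=p'$ and $\ell_p(V)\subset\ell'_p(V')$. Let $a$ generate the ideal $\bar\pp^h$. Then $a\in\U(\Z_p)$, and no positive power of $a$ is rational. We have $n\log_pa=\log_pb$ for some $n\geq1$ and $b\in\Bbbk'\cap\U(\Z_p)$. So $a^n/b$ is a root of unity, and some positive power of $a$ lies in $\Bbbk'$. That power generates $\Bbbk$. Hence $\Bbbk=\Bbbk'$ as subfields of $\Q_p$, and then $\pp=\pp'$.
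\end{proof}

\appendix
\section{Relations among $p$-adic logarithms}

We fix a prime $p$. Our only input from transcendence theory is the $p$-adic case of the following theorem of Waldschmidt and Masser \cite{W1,Ma}. In this form it is \cite[Theorem~1.6]{Da}, and the $p$-adic case is the one proved there.

\begin{theorem}\label{WM}
Let $X$ be an $m\times n$ matrix with entries in $\LL_p$ whose rank is less than $mn/(m+n)$. Then there are $P\in GL_m(\Q)$ and $Q\in GL_n(\Q)$ such that $PXQ$ has an $m'\times n'$ block of zeros with $m'/m+n'/n>1$.
\end{theorem}

The two corollaries below are known. The first goes back to Emsalem \cite{Em}, and the second is the $p$-adic six exponentials theorem of Lang and Serre \cite{La,Se}.

\begin{cor}\label{hyperplane}
If $b_1,\dots,b_m\in\Q_p$ are linearly independent over $\Q$, then $\{z\in\LL_p^m\mid\sum_ib_iz_i=0\}$ has dimension at most $m(m-1)$ over $\Q$.
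\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that there are $n>m(m-1)$ independent solutions, and take them as the columns of $X$. Then $X$ has rank at most $m-1<mn/(m+n)$, so Theorem~\ref{WM} applies. Put $m''=m-m'$. Then $m''<m$ and $n'>nm''/m\geq(m-1)m''$.

Deleting the block of zeros from the corresponding columns of $PXQ$ leaves $n'$ independent vectors in $\LL_p^{m''}$. They satisfy a relation whose coefficients are $m''$ of the entries of $(b_1,\dots,b_m)P^{-1}$, and these entries are independent over $\Q$. So $n'\leq m''(m''-1)$ by induction, which is a contradiction.
\end{proof}

\begin{cor}\label{six}
Let $L$ be a $\Q$-subspace of $\LL_p$ of dimension at least three. If $c\in\Q_p$ and $cL\subset\LL_p$, then $c\in\Q$.
\end{cor}

\begin{proof}
Otherwise Corollary~\ref{hyperplane} would fail for $(b_1,b_2)=(c,-1)$.
\end{proof}

We can now prove the result used in \S\ref{rigid}. Recall that $\nu(2)=4$ and that $\nu(k)=k^2+k+1$ for $k\neq2$.

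\begin{prop}\label{forms}
Let $V$ be a $\Q$-vector space of dimension at least $\nu(k)$, and let $\ell=\ell_p:V\to\LL_p$ be an injective linear map. Suppose that $f:\Lambda^kV\to\LL_p$ is linear and satisfies \eqref{cocycle}. Then
\[
f(x_1\wedge\dots\wedge x_k)\in\Q\ell(x_1)+\dots+\Q\ell(x_k)\quad\text{for all }x_1,\dots,x_k\in V.
\]
\end{prop}

\begin{proof}
We may assume that $x_1,\dots,x_k$ are independent. Suppose first that $k\neq2$. As $x_0$ ranges over $V$, the vectors
\[
\Big(\ell(x_0),\ \big(f(x_0\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_k)\big)_{i=1}^k\Big)\in\LL_p^{k+1}
\]
form a space of dimension $\dim V>k(k+1)$. By \eqref{cocycle}, they all satisfy one linear relation, whose coefficients are $f(x_1\wedge\dots\wedge x_k)$ and the $(-1)^i\ell(x_i)$. Corollary~\ref{hyperplane} implies that these coefficients are dependent over $\Q$. Since the $\ell(x_i)$ are independent, the result follows.

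Now suppose that $k=2$. By passing to a subspace containing $x_1$ and $x_2$, we may assume that $\dim V=4$. For nonzero $w\in V$, put $h_w(x)=f(w\wedge x)/\ell(w)$. Then $h_w(w)=0$, and \eqref{cocycle} says that
\begin{equation}\label{ranktwo}
f(y\wedge x)=\ell(y)h_w(x)-\ell(x)h_w(y).
\end{equation}
It is enough to find $w$ for which $h_w$ is rational-valued. The bilinear map $\beta:(\Q\oplus V)\times V\to\LL_p$ given by
\[
\beta((t,x),y)=t\ell(y)+f(y\wedge x)=\ell(y)\big(t+h_w(x)\big)-\ell(x)h_w(y)
\]
has a $5\times4$ matrix of rank at most $2<20/9$. By Theorem~\ref{WM}, it vanishes on $X\times Y$ for some subspaces with $\dim X/5+\dim Y/4>1$. Both subspaces are nonzero, and one of them has dimension at least three.

Choose $w$ in $Y$, and write $h=h_w$. Setting $y=w$ shows that $h(x)=-t$ for every $(t,x)\in X$. Thus $X$ projects injectively into $V$, and $h$ is rational on its image. Taking $(t,x)\in X$ with $x\neq0$ then shows that $h$ vanishes on $Y$. In either case, $h$ is rational on a subspace $U$ of dimension at least three. For $x\in V$ and $u\in U$, \eqref{ranktwo} gives
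\[
h(x)\ell(u)=f(u\wedge x)+h(u)\ell(x)\in\LL_p.
\]
Hence $h(x)\in\Q$ by Corollary~\ref{six}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem{BLPR} N. Brownlowe, N.S. Larsen, I.F. Putnam and I. Raeburn, \emph{Subquotients of Hecke $C^*$-algebras}, arXiv:math/0309429.

\bibitem{BT} C. Bruce and T. Takeishi, \emph{Constructing number field isomorphisms from $*$-isomorphisms of certain crossed product $C^*$-algebras}, arXiv:2203.08690.

\bibitem{Da} S. Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser}, Essential Number Theory \textbf{2} (2023); arXiv:2303.02037.

\bibitem{El} G.A. Elliott, \emph{On the classification of $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

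\bibitem{Em} M. Emsalem, \emph{Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Z_p$-extension est triviale}, J. Reine Angew. Math. \textbf{382} (1987), 181--198.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol.~II, Academic Press, 1973.

\bibitem{GPS} T. Giordano, I.F. Putnam and C.F. Skau, \emph{$\Z^d$-odometers and cohomology}, Groups Geom. Dyn. \textbf{13} (2019); arXiv:1709.08585.

\bibitem{HKMP} S. Hebert, S. Klimek, M. McBride and J.W. Peoples, \emph{Crossed product $C^*$-algebras associated with $p$-adic multiplication}, arXiv:2312.09381.

\bibitem{KT} Y. Kubota and T. Takeishi, \emph{Reconstructing the Bost--Connes semigroup actions from K-theory}, Adv. Math. \textbf{366} (2020); arXiv:1709.03281.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{$C^*$-algebras associated to coverings of $k$-graphs}, Doc. Math. \textbf{13} (2008), 161--205.

\bibitem{LR} M. Laca and I. Raeburn, \emph{A semigroup crossed product arising in number theory}, J. London Math. Soc. \textbf{59} (1999), 330--344.

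\bibitem{La} S. Lang, \emph{Introduction to Transcendental Numbers}, Addison-Wesley, 1966.

\bibitem{LPR} N.S. Larsen, I.F. Putnam and I. Raeburn, \emph{The two-prime analogue of the Hecke $C^*$-algebra of Bost and Connes}, Indiana Univ. Math. J. \textbf{51} (2002), 171--186.

\bibitem{Ma} D.W. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. \textbf{63} (1981), 81--95.

\bibitem{Or} S. Orfanos, \emph{Generalized Bunce--Deddens algebras}, Proc. Amer. Math. Soc. \textbf{138} (2010), 299--308.

\bibitem{Ro} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, in Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

\bibitem{Se} J.-P. Serre, \emph{D\'ependance d'exponentielles $p$-adiques}, S\'eminaire Delange--Pisot--Poitou \textbf{7} (1965--66), exp.~15.

\bibitem{Ta} T. Takeishi, \emph{Primitive ideals and K-theoretic approach to Bost--Connes systems}, Adv. Math. \textbf{302} (2016), 1069--1079.

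\bibitem{W1} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{W2} M. Waldschmidt, \emph{The four exponentials problem and the Schanuel conjecture}, in Mathematics Going Forward, Lecture Notes in Math. \textbf{2313}, Springer, 2023.

\end{thebibliography}

\end{document}
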